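\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bx}{{\mathbf x}}

\begin{document}
\title[A short proof of the Whitney-type characterization]{A short proof of the Whitney-type \\
characterization of approximate differentiability \\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{approximate differentiability, metric measure space, Luzin property, Whitney theorem}
\subjclass[2020]{26B05, 28A15, 30L99}

\begin{abstract}
Durand-Cartagena, Ihnatsyeva, Korte and Szuma\'nska showed that, on a complete doubling space with a
differentiable structure, a measurable function is approximately differentiable almost everywhere
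exactly when it is locally Lipschitz on closed sets of almost full measure. We give a short proof of
their theorem, based on the fact that two sets which each occupy less than half of a ball cannot cover
it. The proof needs no measurability lemmas and no compactness. It applies as it stands to incomplete
spaces with pointwise doubling measures.
\end{abstract}

\maketitle

\bigskip
By Luzin's theorem, a measurable function becomes continuous once a set of small measure is removed
from its domain. Whitney \cite{Wh} found the first order counterpart of this fact: a measurable function on
$\R^n$ is approximately differentiable almost everywhere if and only if it agrees with a
${\mathcal C}^1$ function, or equivalently with a locally Lipschitz one, off sets of arbitrarily
small measure.

The differentiable structures of Cheeger \cite{Ch} and Keith \cite{Ke} give a meaning to approximate
differentiability on metric measure spaces. Durand-Cartagena, Ihnatsyeva, Korte and Szuma\'nska
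\cite[Theorem 2.1]{DIKS} extended the Lipschitz form of Whitney's theorem to complete doubling spaces
carrying such a structure. The purpose of this note is to simplify the proof of their result, which is
contained in Theorem \ref{main} below.

The substantial part is to pass from pointwise information to Lipschitz estimates on large sets, and
\cite{DIKS} gives two arguments for it. The first follows Whitney. It establishes the measurability of the
approximate differential, applies the theorems of Luzin and Egoroff on compact sets, and then glues the
bounded pieces together. The second, \cite[Theorem 2.3]{DIKS}, follows Federer \cite[3.1.8]{F} and is
the shortest earlier argument known to us. It sorts the points by a density condition on balls centered
at them, with a threshold fitted to a uniform lower bound for the measure of the intersection of two
balls. The resulting sets are shown to be measurable by working in $X\times X$; see \cite[3.1.3]{F} and
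\cite[Lemma 1.11]{DIKS}. A closed set is then extracted by exhaustion, which again calls for gluing when the
measure is infinite.

Three changes remove this apparatus. First, we test each point against off-center balls as well. Two
nearby points are then compared inside \emph{one} ball, the threshold is simply $1/2$, and no
intersection of balls has to be estimated. Second, we never ask whether the sets so obtained are
measurable. We extend the function from each of them to a Lipschitz function on the whole space, and
keep the set where the two functions agree, which is measurable automatically. Third, the closed set is
produced in a single step from open neighborhoods of the pieces, whether or not the measure is finite.
As a by-product, completeness is not needed and doubling is needed only pointwise. By a theorem of Bate
and Speight \cite{BS}, the latter condition holds in every complete separable space with a strong
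measurable differentiable structure.

The ingredients have a history. Comparing two values of a function through a third point is the idea
of Whitney and Federer, and an abstract form of it is the essential radius condition of
Luke\v{s}, Mal\'y and Zaj\'{\i}\v{c}ek \cite{LMZ}. Arguing with more than half of a ball is the
principle behind medians; see Str\"omberg \cite{Str} and, for pointwise inequalities on metric spaces,
Gogatishvili, Koskela and Zhou \cite{GKZ}. Mal\'y's proof of Stepanov's theorem \cite{Ma} also avoids
questions of measurability by first constructing countably many Lipschitz functions. Our use of open
neighborhoods is adapted from the proof of Luzin's theorem in Oxtoby \cite[Chapter 8]{O}.

The note has two sections. Section \ref{preli} contains the definitions and the three textbook facts on
which we rely. In Section \ref{Characterization} we prove the Whitney-type characterization and read off
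the Stepanov-type characterization from the same proof.

\section{Preliminaries}\label{preli}

\subsection{Metric measure spaces}

As in \cite{DIKS}, a \emph{metric measure space} $(X,d,\mu)$ consists of a separable metric space and a
non-trivial, locally finite, Borel regular measure. We regard $\mu$ as an outer measure, so it is
defined and subadditive on all subsets of $X$. Balls $B(x,r)$ are open. The domain of a measurable function
is understood to be a measurable set. A set $N\subset X$ has \emph{density zero} at $x$ if
\[
\lim_{r\to0}\frac{\mu(N\cap B(x,r))}{\mu(B(x,r))}=0 .
\]

\begin{defn}
The measure $\mu$ is \emph{doubling at $x$} if there is a constant $C$ such that
\[
0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty
\]
for all sufficiently small $r>0$. It is \emph{pointwise doubling} if it is doubling at $\mu$-almost
every point.
\end{defn}

A doubling measure in the usual sense is doubling at every point. We use the following standard facts
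and no other results.

\begin{itemize}
\item[(E)] \emph{McShane extension} \cite[Theorem 6.2]{He}. A real-valued Lipschitz function on an
arbitrary subset of $X$ is the restriction of a Lipschitz function on $X$.
\item[(R)] \emph{Regularity} \cite[2.2.2, 2.2.3]{F}. If $A\subset X$ is measurable and $\veps>0$, there are a
closed set $F$ and an open set $U$ such that $F\subset A\subset U$, $\mu(A\setminus F)<\veps$ and
$\mu(U\setminus A)<\veps$.
\item[(D)] \emph{Density theorem} \cite[Section 3.4]{HKST}; see \cite[Theorem 1.8]{He} for doubling
measures. If $\mu$ is pointwise doubling and $A\subset X$ is measurable, then $X\setminus A$ has density
zero at $\mu$-almost every point of $A$.
\end{itemize}

In (R) the set $A$ may have infinite measure. Indeed, $X$ is a countable union of open sets of finite
measure, so $U$ exists for every measurable set, and $F$ is obtained by passing to complements.

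\subsection{Approximate differentiability in metric measure spaces}

A \emph{chart} is a pair $(X_\alpha,\bx_\alpha)$, where $X_\alpha\subset X$ is measurable and
$\bx_\alpha:X\to\R^{N(\alpha)}$ is Lipschitz.

\begin{defn}
Let $E\subset X$. A function $f:E\to\R$ is \emph{approximately differentiable} at $x\in E\cap X_\alpha$,
with respect to the chart $(X_\alpha,\bx_\alpha)$, if there is $v\in\R^{N(\alpha)}$ such that for every
$\eta>0$ the set
\begin{equation}\label{bad}
X\setminus\big\{y\in E:\ |f(y)-f(x)-v\cdot(\bx_\alpha(y)-\bx_\alpha(x))|\le\eta\, d(x,y)\big\}
\end{equation}
has density zero at $x$.
\end{defn}

The points outside $E$ are counted as exceptional in \eqref{bad}. If $E$ is measurable and $\mu$ is
pointwise doubling, then by (D) this convention makes no difference at almost every point of $E$.

\begin{defn}
An \emph{approximate differentiable structure} is a countable family of charts
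$\{(X_\alpha,\bx_\alpha)\}_{\alpha\in\Lambda}$ such that $\mu(X\setminus\bigcup_\alpha X_\alpha)=0$ and
every Lipschitz function on $X$ is approximately differentiable, with respect to each chart
$(X_\alpha,\bx_\alpha)$, at $\mu$-almost every point of $X_\alpha$.
\end{defn}

The definition in \cite{DIKS} also asks that the dimensions $N(\alpha)$ be bounded and that the
differentials of Lipschitz functions be unique, bounded and measurable. We shall not need these properties.

Finally, $f:E\to\R$ satisfies the \emph{approximate Stepanov condition} at $x\in E$ if, for some
$0\le L<\infty$, the set
\begin{equation}\label{stepanov}
X\setminus\big\{y\in E:\ |f(y)-f(x)|\le L\,d(x,y)\big\}
\end{equation}
has density zero at $x$. In other words, ${\rm ap}\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ is finite. This
holds at every point of approximate differentiability: take $\eta=1$ in \eqref{bad} and
$L=1+|v|\operatorname{LIP}(\bx_\alpha)$, where $\operatorname{LIP}$ denotes the Lipschitz constant.

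\section{Characterization of approximate differentiability}\label{Characterization}

\subsection{Whitney-type characterization}

When $X$ is complete and $\mu$ is doubling, the next statement is \cite[Theorem 2.1]{DIKS}.

\begin{thm}\label{main}
Let $(X,d,\mu)$ be a metric measure space with a pointwise doubling measure and an approximate
differentiable structure $\{(X_\alpha,\bx_\alpha)\}_{\alpha\in\Lambda}$. For $E\subset X$ and a measurable
function $f:E\to\R$, the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $f$ is approximately differentiable at $\mu$-almost every point of $E$.
\item[{\rm(b)}] For every $\veps>0$, the restriction of $f$ to some closed set $F\subset E$ with
$\mu(E\setminus F)<\veps$ is locally Lipschitz.
\item[{\rm(c)}] $E=Z\cup\bigcup_{j=1}^\infty E_j$, where $\mu(Z)=0$, each $E_j$ is measurable, and each
$f_{|E_j}$ is Lipschitz.
\end{itemize}
\end{thm}

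The main step is the following lemma. It assumes no measurability of $E$ or $f$.

\begin{lem}\label{key}
Let $(X,d,\mu)$ be a metric measure space, $E\subset X$ and $f:E\to\R$. There are Lipschitz functions
$g_k:X\to\R$, $k\in\N$, with the following property. If $\mu$ is doubling at $x\in E$ and $f$ satisfies
the approximate Stepanov condition at $x$, then $f(x)=g_k(x)$ for all large $k$.
\end{lem}

\begin{proof}
Write $H(x,t)=X\setminus\{z\in E:\ |f(z)-f(x)|\le t\}$. Let $D_k$ be the set of all $x\in E$ such that
$|f(x)|\le k$ and
\begin{equation}\label{half}
\mu\big(H(x,kr)\cap B(w,2r)\big)<\tfrac12\,\mu(B(w,2r))
\end{equation}
for all $w\in X$ and $r$ with $d(w,x)<r<1/k$.

Let $x,y\in D_k$. If $d(x,y)<r<1/k$, then \eqref{half} applies to both $x$ and $y$ with $w=x$, so
$H(x,kr)$ and $H(y,kr)$ do not cover $B(x,2r)$. A point $z$ outside both sets gives
\[
|f(x)-f(y)|\le|f(x)-f(z)|+|f(z)-f(y)|\le 2kr,
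\]
and letting $r\downarrow d(x,y)$ we get $|f(x)-f(y)|\le2k\,d(x,y)$. If $d(x,y)\ge1/k$, then
$|f(x)-f(y)|\le2k\le2k^2d(x,y)$. Hence $f_{|D_k}$ is Lipschitz, and we let $g_k$ be an extension given by (E).

Now let $x$ be as in the statement, and let $N$ be the set \eqref{stepanov}. Since $N$ has density zero
at $x$ and $\mu$ is doubling at $x$, there is $\delta>0$ such that
\[
\mu(N\cap B(x,3r))<\tfrac12\,\mu(B(x,r))\qquad\text{for }0<r<\delta .
\]
Let $k\ge\max\{|f(x)|,3L,1/\delta\}$ and $d(w,x)<r<1/k$. Then
\[
B(x,r)\subset B(w,2r)\subset B(x,3r)\quad\text{and}\quad H(x,kr)\cap B(x,3r)\subset N,
\]
so \eqref{half} holds. Thus $x\in D_k$, and $f(x)=g_k(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Longrightarrow$(c) Take the functions $g_j$ of Lemma \ref{key} and set
\[
E_j=\{x\in E:\ f(x)=g_j(x)\}.
\]
These sets are measurable and $f$ is Lipschitz on each of them. The approximate Stepanov condition holds
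almost everywhere in $E$, so by the lemma they cover almost all of $E$.

\medskip\noindent
(c)$\Longrightarrow$(b) By (R), choose open sets $U_j\supset E_j$ with
$\mu(U_j\setminus E_j)<2^{-j-1}\veps$, and put
\[
G=\Big(\bigcup_{j=1}^\infty E_j\Big)\setminus\bigcup_{j=1}^\infty(U_j\setminus E_j).
\]
Then $G$ is measurable and $\mu(E\setminus G)<\veps/2$. The open sets $U_j$ cover $G$ and
$G\cap U_j\subset E_j$, so $f_{|G}$ is locally Lipschitz. By (R) again, take a closed set $F\subset G$ with
$\mu(G\setminus F)<\veps/2$.

\medskip\noindent
(b)$\Longrightarrow$(c) Let $F_n$ be the set given by (b) for $\veps=1/n$. The sets $F_n$ cover almost all
of $E$. By separability, each $F_n$ is covered by countably many balls $B$ for which $f_{|F_n\cap B}$ is
Lipschitz. Enumerate all these sets $F_n\cap B$ as $E_1,E_2,\dots$

\medskip\noindent
(c)$\Longrightarrow$(a) By (E), extend $f_{|E_j}$ to a Lipschitz function $h_j$ on $X$. At almost every
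$x\in E_j\cap X_\alpha$, the function $h_j$ is approximately differentiable, with some vector $v$, and
$X\setminus E_j$ has density zero by (D). For this $v$, the set \eqref{bad} for $f$ is contained in the union of
$X\setminus E_j$ and the corresponding set for $h_j$. Hence $f$ is approximately differentiable at $x$.
The countably many sets $E_j\cap X_\alpha$ cover almost all of $E$.
\end{proof}

\begin{rem}
The sets in (c) can be made pairwise disjoint by replacing $E_j$ with $E_j\setminus\bigcup_{i<j}E_i$.
Moreover, if $\mu(E)<\infty$, then in (b) one can arrange that $f$ agrees on $F$ with a Lipschitz function on $X$.
Indeed, by Lemma \ref{key} the measurable sets
\[
G_k=\{x\in E:\ f(x)=g_j(x)\text{ for all }j\ge k\}
\]
increase to almost all of $E$, and it suffices to apply (R) to $G_k$ for a large $k$. This recovers the
version for bounded sets in \cite[Remark 2.2]{DIKS}, again without compactness.
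\end{rem}

\subsection{Stepanov-type characterization}

The same proof yields Theorem 2.3 and Corollary 2.4 of \cite{DIKS}.

\begin{cor}
Let $(X,d,\mu)$ be a metric measure space with a pointwise doubling measure, and let $f:E\to\R$ be
measurable. Each of the conditions {\rm(b)} and {\rm(c)} of Theorem \ref{main} is equivalent to
\[
{\rm ap}\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}<\infty\qquad\text{for $\mu$-almost every }x\in E.
\]
If $X$ has an approximate differentiable structure, then so is {\rm(a)}.
\end{cor}

\begin{proof}
The proof of (a)$\Longrightarrow$(c) used only the displayed condition, and the proof of
(b)$\Longleftrightarrow$(c) used no charts. Conversely, assume (c) and take
$L=\operatorname{LIP}(f_{|E_j})$. For $x\in E_j$ the set \eqref{stepanov} is contained in $X\setminus E_j$,
which by (D) has density zero at almost every such $x$. The last assertion follows from Theorem \ref{main}.
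\end{proof}

\end{document}
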